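# Optimal multivariable coupling of oscillators on layers of different topology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sharing a fixed coupling strength between two variables can stabilize synchronization better than using either variable alone. This was found numerically, with the same network for both variables. Here we treat the problem analytically and give each variable its own network. For the Rössler-like circuit in which the effect was observed, we prove that above an explicit coupling strength a mixed coupling beats both pure ones on every pair of connected layers, and we locate the optimum at strong coupling. For general oscillators we determine, to arbitrary accuracy, all continuous ways in which stability can depend on the two layers. We then show that the optimum over identical topologies can be beaten by any margin: there are chaotic oscillators on which commuting layers have no stabilizing effect, but which synchronize on two different three-node paths. Finally, we prove that it is undecidable whether a given oscillator synchronizes on some two-layer network.

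## I. INTRODUCTION

The master stability function (MSF) [1] reduces the stability of a synchronized network to a problem of the size of one node, and is the usual starting point for optimizing synchronization. Sevilla-Escoboza *et al.* [2] used it to optimize the choice of coupled variables. They divided a fixed strength between the variables $x$ and $y$ of a Rössler-like circuit and found numerically that an intermediate split is the most stable. They also tested the benefit of mixed coupling in experiments. Both variables used the same network. Two questions were left open: whether other oscillators have an optimal balance, and which topologies should be combined when the layers may differ.

Work on different layers has mostly concerned the assessment of a given network. The stability problem decouples for commuting Laplacians, and partly decouples in other structured cases [3,4]. Del Genio *et al.* [5] derived the variational equations for arbitrary undirected layers, observed that two individually unstable layers can be stable together, and suggested using their formalism to design optimal multilayer networks. A mean-field theory followed [6], and Ref. [7] reviews the field. Sufficient conditions for synchronization with a different graph for each variable are known in control theory [8]. For a single layer, the stability region can have many components [9]. To our knowledge, none of these works settles either question.

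In this paper we address both. Section II proves the enhancement of Ref. [2] at sufficiently strong coupling, for arbitrary connected layers. Section III classifies the continuous stability landscapes of general oscillators. Section IV shows exactly which pairs of layers can outperform all identical topologies, and that no algorithm solves the general design problem. All results are analytical.

## II. COUPLING THROUGH DIFFERENT VARIABLES WITH DIFFERENT TOPOLOGIES

We consider $N$ identical oscillators,

$$
\dot{\mathbf x}_i=\mathbf f(\mathbf x_i)-\sigma(1-d)\sum_j L^X_{ij}\mathbf h_X(\mathbf x_j)-\sigma d\sum_j L^Y_{ij}\mathbf h_Y(\mathbf x_j). \tag{1}
$$

Here $\sigma$ is the total strength, $d\in[0,1]$ is the split, and $L^X,L^Y$ are Laplacians of undirected graphs with nonnegative weights. Let $M_X$ and $M_Y$ be the restrictions of $\sigma(1-d)L^X$ and $\sigma dL^Y$ to the zero-sum vectors. They are positive semidefinite matrices of size $n=N-1$. Transverse perturbations obey

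$$
\dot\xi=\left[I\otimes D\mathbf f-M_X\otimes D\mathbf h_X-M_Y\otimes D\mathbf h_Y\right]\xi . \tag{2}
$$

The Jacobians are evaluated on a bounded synchronous trajectory, typical for an ergodic measure. We write $\Lambda$ for the largest Lyapunov exponent of Eq. (2), and call synchronization stable if $\Lambda<0$.

As a function of the pair $M=(M_X,M_Y)$, the exponent obeys three evident rules:

* **(R1)** It is invariant under a simultaneous orthogonal change of basis.
* **(R2)** $\Lambda(M\oplus M')=\max\{\Lambda(M),\Lambda(M')\}$.
* **(R3)** $\Lambda(0,0)$ is the largest exponent of the isolated oscillator.

For commuting layers these rules give $\Lambda=\max_k\phi(\alpha_k,\beta_k)$. Here $(\alpha_k,\beta_k)$ are the joint eigenvalues of $M$, and the MSF $\phi$ is the value of $\Lambda$ on $1\times1$ pairs.

We begin with the circuit of Ref. [2]. Measuring time in units of $10^{-4}$ of the original ones and collecting the nodes in vectors, it reads

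$$
\dot x=-ax-by-z-\sigma(1-d)L^Xx,\qquad
\dot y=x+cy-\sigma dL^Yy,\qquad
\dot z=-z+G(x). \tag{3}
$$

The parameters are $a=0.05$, $b=0.5$, $c=0.15544$, and $G(x_i)=\mu\max(x_i-3,0)$ with $\mu=15$. We give $G$ the sign that produces the negative $x$–$z$ feedback of the Rössler-like circuit [10]; Ref. [2] prints the opposite sign.

Linearization replaces $G(x)$ by $\mu\chi(t)x$, where $\chi=1$ when the synchronous trajectory has $x>3$ and $\chi=0$ otherwise. We assume that the time average $\bar\chi$ is positive, as it is for a spiking trajectory.

**Theorem 1.** *Let both layers be connected, and let $\gamma$ be the smaller of their algebraic connectivities.*

*(i) If $\sigma\gamma\ge10$, then*

$$
\Lambda|_{d=0}\ge0,\qquad \Lambda|_{d=1}\ge-0.65,\qquad \Lambda|_{d=0.1}\le-0.75 .
$$

*At $d=0.1$ the nonlinear network synchronizes from every initial condition, at rate at least $0.75$.*

*(ii) For every fixed $d\in(0,1)$, $\Lambda\to-1$ as $\sigma\to\infty$. However, there are constants $\eta,P>0$ such that, for all large $\sigma$, $\inf_d\Lambda\le-1-2\eta$, and every split with $\Lambda\le-1-\eta$ satisfies $0<1-d\le P/\sigma$.*

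*Proof.* Let $\alpha$ and $\beta$ be the smallest eigenvalues of $M_X$ and $M_Y$, and put $\kappa=2/\mu$. From now on $x,y,z$ denote deviations from the network averages.

*Upper bound.* As in Ref. [8] we use a diagonal Lyapunov function, $V=|x|^2+b|y|^2+\kappa|z|^2$. Its $x$–$y$ terms cancel in $\dot V$. Its $x$–$z$ terms add up to $2\sum_i(2\chi_i-1)x_iz_i$, where $\mu\chi_i\in[0,\mu]$ is a secant slope of $G$. Hence, for both the nonlinear and the linearized network,

$$
\dot V\le-2(a+\alpha)|x|^2+2b(c-\beta)|y|^2-2\kappa|z|^2+2|x||z| .
$$

It follows that $\dot V\le-2rV$ whenever

$$
r<1,\qquad \beta\ge c+r,\qquad (a+\alpha-r)(1-r)\ge15/8 . \tag{4}
$$

At $d=0.1$ we have $\alpha\ge9$ and $\beta\ge1$, so $r=0.75$ is allowed. For fixed $d\in(0,1)$, every $r<1$ is allowed once $\sigma$ is large.

*Pure couplings.* In the linearized network, $W=b|y|^2-|x|^2-\kappa|z|^2$ satisfies

$$
\dot W=2\langle x,(a+M_X)x\rangle+4b\langle x,y\rangle+2b\langle y,(c-M_Y)y\rangle+2(1-2\chi)\langle x,z\rangle+2\kappa|z|^2 .
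$$

For $d=0$, minimizing over $y$ and $z$ gives $\dot W\ge2(a+\alpha-b/c-15/8)|x|^2\ge0$. A perturbation with $W>0$ cannot decay, so $\Lambda\ge0$.

For $d=1$, restrict to the eigenmode of $M_Y$ with eigenvalue $\beta\ge10$, and put $\rho=\beta-c-1/4$. Maximizing over $y$ and $z$ gives

$$
\dot W+2\rho W\le2\left[a-\rho+4b+\frac{15}{8(\rho-1)}\right]x^2\le0 .
$$

The solution that equals $(0,1,0)$ at time $t$ therefore had norm at least $e^{\rho t}$ at time $0$. So the smallest singular value of the $3\times3$ propagator is at most $e^{-\rho t}$. Its determinant is $e^{(c-\beta-a-1)t}$, so the square of its largest singular value is at least $e^{-1.3t}$. This proves (i).

*Strong $x$ coupling.* Fix $0<\epsilon\le1$. Since $M_Y$ has at most $N-1$ eigenvalues, there is $\rho\in[1+\epsilon,1+2\epsilon]$ with $c+\rho$ at distance at least $\epsilon/2N$ from all of them. Put $S=\operatorname{sign}(c+\rho-M_Y)$ and $U=|z|^2+b\langle y,Sy\rangle-|x|^2$. Then

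$$
\dot U+2\rho U\ge2\epsilon|z|^2+\frac{b\epsilon}{N}|y|^2+2(a+\alpha-\rho)|x|^2-32|x||z|-2|x||y| .
$$

The right side is nonnegative once $\alpha$ exceeds a constant that depends only on $\epsilon$ and $N$. Starting with $U>0$, we conclude that

$$
\Lambda\ge-1-2\epsilon\quad\text{for all such }\alpha,\text{ whatever }M_Y\text{ is.} \tag{5}
$$

Together with Eq. (4), this gives the limit $-1$ at fixed $d$.

*Bounded $x$ coupling.* Keep $\sigma(1-d)$ fixed and large enough that $\delta=a-1+\alpha_k\ge8$ for every eigenvalue $\alpha_k$ of $M_X$. First delete $y$. After removing a factor $e^{-t}$, each mode obeys $\dot x=-\delta x-z$, $\dot z=\mu\chi x$.

Since $\delta^2\ge4\mu$, the equation $\dot\theta=1-\delta\theta+\mu\chi\theta^2$ has a solution that stays in $[1/\delta,2/\delta]$. With $v=x+\theta z$ the mode becomes triangular:

$$
\dot v=(-\delta+\mu\chi\theta)v,\qquad \dot z=-\mu\chi\theta z+\mu\chi v .
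$$

Because $\delta>4\mu/\delta$, variation of constants bounds both components by a constant times $\exp(-\mu\delta^{-1}\int_0^t\chi)$. The system without $y$ thus has exponent at most $-1-3\eta$, where $3\eta=\min\{1,\mu\bar\chi/\delta_{\max}\}$.

Now restore $y$ and let $\sigma\to\infty$, so that $\beta\to\infty$. On a fixed interval $[0,T]$, solutions with unit initial norm satisfy $|y(t)|\le e^{-\beta t}+O(1/\beta)$. The propagator $\Phi(T)$ therefore converges to that of the system without $y$, uniformly over trajectories.

By subadditivity, $\Lambda$ is at most the ergodic average of $T^{-1}\ln\|\Phi(T)\|$. Letting $\sigma\to\infty$ and then $T\to\infty$ gives $\limsup\Lambda\le-1-3\eta$. Finally, Eq. (5) with $\epsilon=\eta/4$ bounds $\sigma(1-d)$ whenever $\Lambda\le-1-\eta$, and (i) excludes $d=1$. ∎

The optimal split thus approaches pure $y$ coupling without reaching it, and the small remainder left on $x$ gives a gain that survives at infinite strength. For identical complete layers $\Lambda$ depends on $\sigma N$, so no single $d$ is optimal for all $N$. The topology independence of the optimal split stated in Ref. [2] therefore does not hold in general, even for this circuit.

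## III. STABILITY LANDSCAPES OF GENERAL OSCILLATORS

We now ask which functions $\Lambda(M)$ can occur. Fix any chaotic oscillator $\dot u=g(u)$, and choose the time unit so that its largest Lyapunov exponent is $1$.

We build nodes out of several copies of $g$. Nodes made of identical subunits also appear in Ref. [11]. Our wiring follows the standard device of representing a noncommutative polynomial as a Schur complement.

Let $p=\sum_\omega p_\omega\,\omega$ be a real polynomial of degree $D$ in two noncommuting letters $X,Y$, where $\omega$ runs over words. Transposition reverses words. We assume $p^T=p$ and $p(1,1)=1$. For a large number $K$, define

$$
\zeta=1+1/K,\qquad a_K=1/p(\zeta^{-1},\zeta^{-1}),\qquad c_\omega=a_K\,p_\omega\,\zeta^{-|\omega|}.
$$

The *compound oscillator* has one copy $u_\omega$ for each word of length at most $D$, including the empty word $\emptyset$:

$$
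\begin{aligned}
\dot u_\emptyset&=g(u_\emptyset)+\sum_{\omega\ne\emptyset}c_\omega(u_\omega-u_\emptyset),\\
\dot u_{k\omega}&=g(u_{k\omega})+(K+1)(u_\omega-u_{k\omega}),\qquad k\in\{X,Y\}.
\end{aligned} \tag{6}
$$

The function $\mathbf h_k$ is $K$ times the coordinate projection onto the copies whose word starts with $k$. Each variable is therefore coupled diffusively to the same variable of other nodes, through at most one layer. In the synchronous state all copies follow one trajectory of $g$.

Put $R_k=(1+M_k)^{-1}$ and $p(R)=p(R_X,R_Y)$. Let $\ell$ be the largest eigenvalue of the symmetric matrix $p(R)$.

**Lemma.** *There are constants $K_0,C_0$, computable from $p$, such that for $K\ge K_0$ and every positive semidefinite pair $M$ of any size,*

$$
\Lambda<0\iff \ell<0,\qquad\qquad |\Lambda-\ell|\le C_0/K .
$$

*The Lyapunov exponents of the isolated compound oscillator are those of $g$, together with others below $-K/2$.*

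*Proof.* All couplings act as scalars on the components of $u$. The propagator of Eq. (2) is thus $e^{t\mathcal C}\otimes\Phi_g(t)$, where $\mathcal C$ is the constant matrix of internal and network couplings and $\Phi_g$ is the linearized flow of $g$. Hence $\Lambda$ is the largest real part of an eigenvalue $\lambda$ of $\mathcal C+1$.

Suppose $\operatorname{Re}\lambda\ge-K/2$, and set $R_k(\lambda)=(1+\lambda/K+M_k)^{-1}$. The eigenvector equations for nonempty words give $u_{k\omega}=\zeta R_k(\lambda)u_\omega$. We substitute these into the equation for $u=u_\emptyset$ and use $\sum_{\omega\neq\emptyset}c_\omega=1-a_Kp_\emptyset$. We find that $\lambda$ is an eigenvalue exactly when

$$
\lambda u=a_K\,p(R(\lambda))\,u \tag{7}
$$

has a nonzero solution.

In this half-plane $\|R_k(\lambda)\|\le2$ and $R_k(\lambda)-R_k=-(\lambda/K)R_k(\lambda)R_k$. Let $C=2\sum_\omega|p_\omega|(1+|\omega|)2^{|\omega|}$. Take $K>2C$ and large enough that $0<a_K\le2$. Changing one factor at a time in each word gives

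$$
\|a_Kp(R(\lambda))\|\le C,\qquad a_Kp(R(\lambda))=a_Kp(R)+\lambda E(\lambda),\qquad \|E(\lambda)\|\le C/K .
$$

Every solution of Eq. (7) with $|u|=1$ then satisfies $|\lambda|\le C$ and

$$
\lambda\,[1-\langle u,E(\lambda)u\rangle]=a_K\langle u,p(R)u\rangle .
$$

The right side is real, and the bracket has positive real part. Hence $\ell<0$ implies $\operatorname{Re}\lambda<0$. In all cases $\operatorname{Re}\lambda\le a_K\ell+C^2/K$.

For real $\lambda$ the matrix $p(R(\lambda))$ is symmetric. The continuous function $\psi(\lambda)=\lambda_{\max}[a_Kp(R(\lambda))]-\lambda$ has $\psi(-C)\ge0\ge\psi(C)$. It therefore has a zero, which solves Eq. (7) and lies within $C^2/K$ of $a_K\ell$. If $\ell\ge0$, then $\psi(0)\ge0$ and there is a zero in $[0,C]$. Since $a_K=1+O(1/K)$, both claims about $\Lambda$ follow.

For the isolated node, Eq. (7) is scalar and has the root $\lambda=1$. By Rouché's theorem this root is simple and is the only one with $\operatorname{Re}\lambda\ge-K/2$. ∎

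An isolated node therefore synchronizes internally and behaves like a single copy of $g$. Its stability in a network, however, is decided exactly by the matrix inequality $p(R)\prec0$.

**Theorem 2.** *Fix $n$ and $\Gamma>0$. Let $\mathcal P$ be the set of positive semidefinite pairs of size at most $n$ and norm at most $\Gamma$. Let $F$ be a continuous function on $\mathcal P$ that obeys (R1), (R2) and $F(0,0)=1$. For every $\epsilon>0$ there is a compound oscillator with $|\Lambda-F|\le\epsilon$ on all of $\mathcal P$.*

Since (R1)–(R3) always hold, they are the only constraints on continuous stability landscapes, up to arbitrarily small error.

*Proof.* Polynomials are evaluated at the resolvents $R$ of a pair. Every pair is an orthogonal direct sum of irreducible pairs, that is, pairs with no proper common invariant subspace. For an irreducible $A\in\mathcal P$, consider the compact set

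$$
\mathcal K_A=\{M\in\mathcal P:F(M)\le F(A)-\epsilon\}.
$$

By (R1) and (R2), no $M\in\mathcal K_A$ has a summand equivalent to $A$. For symmetric matrices, similarity of pairs implies orthogonal equivalence by polar decomposition, so the two notions of equivalence agree.

The algebra generated by $A\oplus M$ is closed under transposition and hence semisimple. It contains the projections onto its isotypic components. Some polynomial $r$ therefore vanishes at $A$ and equals the identity at $M$. It remains invertible near $M$.

By compactness, a finite sum $q_A=\sum r^Tr$ vanishes at $A$ and is positive definite throughout $\mathcal K_A$. Put $p_A=F(A)-tq_A$. For large $t$,

$$
\lambda_{\max}(p_A)\le F+\epsilon\quad\text{on }\mathcal P .
$$

On $\mathcal K_A$ this follows from the choice of $t$, and elsewhere from $q_A\succeq0$.

Each $M$ has an irreducible summand $A$ with $F(A)=F(M)$. For that $A$ we have $\lambda_{\max}(p_A)=F$ at $M$, so $\lambda_{\max}(p_A)>F-\epsilon$ near $M$. Compactness now gives $p_1,\dots,p_J$ such that $\max_j\lambda_{\max}(p_j)$ is within $\epsilon$ of $F$ everywhere.

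The largest eigenvalue of $\tau^{-1}\ln\sum_je^{\tau p_j}$ differs from this maximum by at most $\tau^{-1}\ln J$. Take $\tau$ large, and approximate the exponential and the logarithm by polynomials on compact intervals. This gives a symmetric $p$ with $|\lambda_{\max}(p)-F|\le3\epsilon$.

Adding a constant of modulus at most $3\epsilon$ makes $p(1,1)=1$. For large $K$ the Lemma gives $|\Lambda-F|\le7\epsilon$. Since $\epsilon$ is arbitrary, the theorem follows. ∎

The case $n=1$ answers the first question of Ref. [2]. Any continuous function $\phi(\alpha,\beta)$ with $\phi(0,0)=1$ is, on a bounded range and to any accuracy, the MSF of a chaotic oscillator. An interior optimum need not exist, and there can be any number of separate wells in $d$. Moreover, with $\nu=\alpha+\beta$ and $d=\beta/\nu$, the choice $\phi=1-\nu+\nu|d-d_*(\nu)|$ makes the optimum follow any prescribed continuous curve $d_*(\nu)$.

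## IV. OPTIMAL COMBINATION OF TOPOLOGIES

We turn to the second question. The next result identifies the networks that can improve on the best identical-layer design.

**Theorem 3.** *Let $M$ be the pair of a given network at given $\sigma$ and $d$.*

*(i) Suppose that $M_X$ and $M_Y$ share an eigenvector. Then, for every oscillator, identical layers with a suitable strength and split are at least as stable.*

*(ii) Suppose that they share none. Then for every $\rho>0$ there is a compound oscillator with $\Lambda\le-\rho$ on this network, while $\Lambda=1$ on every network with commuting layers, whatever its size, strength and split.*

*Proof.* In case (i), rule (R2) gives $\Lambda\ge\phi(\alpha,\beta)$, where $\alpha,\beta$ are the eigenvalues of the shared vector. Identical complete layers attain this value.

For (ii) we use Shemesh's criterion [12]: two $n\times n$ matrices $A,B$ share an eigenvector if and only if the commutators $[A^i,B^j]$, $1\le i,j\le n-1$, have a common nonzero null vector. Take

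$$
p=1-t\sum_{i,j=1}^{n-1}[X^i,Y^j]^T[X^i,Y^j]. \tag{8}
$$

The matrices $R_k$ have the same eigenvectors as $M_k$, so the sum is positive definite on the given network. Choosing $t$ and then $K$ large, the Lemma gives $\Lambda\le-\rho$.

For commuting layers, $R_X(\lambda)$ and $R_Y(\lambda)$ commute, and $a_K=1$. Equation (7) reduces to $\lambda u=u$, so $\Lambda=1$ exactly. ∎

The smallest example consists of the unweighted paths 1–2–3 and 2–1–3, with any $\sigma>0$ and $0<d<1$. The first has transverse eigenvectors $(1,0,-1)$ and $(1,-2,1)$. The second has $(0,1,-1)$ and $(-2,1,1)$, so none is shared. For the resulting oscillator, no identical-layer coupling lowers the exponent from its uncoupled value, however strong it is. The two different paths produce the prescribed decay rate.

One may then ask for a method that finds a stable network whenever one exists, and otherwise reports that there is none. For commuting layers there is such a method for compound oscillators. The condition $\phi(\alpha,\beta)<0$ is a finite system of Routh–Hurwitz inequalities in two unknowns, which is decidable by Tarski's theorem. For general layers the situation is different.

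**Theorem 4.** *No algorithm decides, from the rational parameters $K$ and $c_\omega$ of a compound oscillator, whether $\Lambda<0$ on some network with two undirected layers and nonnegative weights. This problem is equivalent to the halting problem. The size of the smallest stable network has no computable bound.*

We use the theorem $\mathrm{MIP}^*=\mathrm{RE}$ of Ji *et al.* [13], in its synchronous form (see also Ref. [14]). Related consequences for operator positivity appear in Ref. [15].

The theorem concerns games in which two players receive questions $v,v'$, drawn from a given distribution on a finite set, and return answers $w,w'$ from a set of size $k$. Write $i=(v,w)$ and $j=(v',w')$. Among the question pairs of positive probability, certain outcomes $(i,j)$ are declared losing. From any Turing machine one can compute such a game with the following two properties.

* **(H)** If the machine halts, there are orthogonal projections $P_{v,w}$ on a finite-dimensional space with $\sum_wP_{v,w}=1$ for every $v$, and $P_iP_j=0$ for every losing $(i,j)$.
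* **(NH)** If it does not halt, every strategy using entanglement wins with probability at most $1/2$.

The projections in (H) are those of the perfect consistent strategy of Ref. [13], restricted to the support of its state. We may take them real by doubling the dimension.

For (NH) we need only one type of strategy. Real positive semidefinite $n\times n$ matrices $E_{v,w}$ with $\sum_wE_{v,w}=1$, measured on a maximally entangled state, give outcome $(i,j)$ with probability $\operatorname{tr}(E_iE_j)/n$.

*Proof of Theorem 4.* Number the indices $i$ from $1$ to $r$, and let $x_j=1/(j+2)$ for $j=0,\dots,r$. Let $Q_j(X)$ be the Lagrange polynomial that equals $1$ at $x_j$ and vanishes at the other $x_l$ and at $1$. Let $Q_*(X)$ be the one that equals $1$ at $1$ and vanishes at every $x_j$. With $Y'=Y-1/2$, define the symmetric polynomials

$$
W_i=\sum_{j=0}^{r}Q_jY'Q_0Y'Q_iY'Q_iY'Q_0Y'Q_j\quad(0\le i\le r),\qquad Z=W_0 .
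$$

Let $\mathcal R$ be the following list of polynomials, each symmetric or antisymmetric:

* $\sum_wW_{v,w}^2-Z^2$ for each question $v$;
* $W_iZ-ZW_i$ for $1\le i\le r$;
* $W_iW_j+W_jW_i$ and $W_iW_j-W_jW_i$ for each losing $(i,j)$.

With $\delta=1/(16k)$, put

$$
p=Q_*^2+\sum_{m\in\mathcal R}m^Tm-\delta^2Z^4 . \tag{9}
$$

All $W_i$ vanish at $X=1$, so $p(1,1)=1$. The Lemma gives a computable compound oscillator that is stable on a network exactly when $p(R)\prec0$. We show that such a network exists if and only if the machine halts.

*A halting machine gives a stable network.* Let the projections in (H) act on $\mathbb R^{n_0}$, put $P_0=1$, and take $N=(r+1)n_0+1$.

For each $j=0,\dots,r$, consider the complete graph on the first $(j+1)n_0+1$ nodes, with weight $1/[(j+1)n_0+1]$ on each link. Its Laplacian is the projection onto the zero-sum vectors supported on those nodes. Let $M_X$ be the sum of these nested projections. It has the eigenvalues $1,\dots,r+1$, each with multiplicity $n_0$. Hence $Q_j(R_X)$ is the projection onto the $j$th eigenspace, and $Q_*(R_X)=0$.

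Identify each eigenspace isometrically with $\mathbb R^{n_0}$. Define a symmetric block matrix $H$ by $H_{0j}=H_{j0}=1$ and $H_{jj}=P_j$, with all other blocks zero. Set $R_Y=1/2+\eta H$.

As $\eta\to0$, the matrix $M_Y=R_Y^{-1}-1$ tends to the identity. Its extension by zero on the constant vector then tends to the Laplacian of the complete graph with weights $1/N$. For small $\eta>0$ it is therefore a Laplacian with positive weights.

Block multiplication gives

$$
W_i=\eta^5\operatorname{diag}(P_i,\dots,P_i),\qquad Z=\eta^5 I .
$$

Every member of $\mathcal R$ vanishes, so $p(R)=-\delta^2\eta^{20}I\prec0$.

*A stable network implies halting.* Suppose that $p(R)\prec0$. Then $Z$ is invertible and $\|mZ^{-2}\|\le\delta$ for each $m\in\mathcal R$. The matrix $Z^{-1}mZ^{-1}$ is similar to $mZ^{-2}$. It is also symmetric or antisymmetric, so its norm equals its spectral radius. Thus $\|Z^{-1}mZ^{-1}\|\le\delta$.

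Put $B_i=Z^{-1}W_i$ and $T_i=B_iB_i^T\succeq0$. The three kinds of relations give

$$
\Big\|\sum_wT_{v,w}-1\Big\|\le\delta,\qquad \|B_i-B_i^T\|\le\delta,\qquad \|B_iB_j^T\|\le\delta\ \text{ for losing }(i,j).
$$

In particular $\|B_i\|^2\le1+\delta$. The identity

$$
B_i^TB_j=B_iB_j^T+(B_i^T-B_i)B_j+B_i(B_j-B_j^T)
$$

then gives $\|B_i^TB_j\|\le4\delta$ for losing pairs. Hence $\operatorname{tr}(T_iT_j)/n\le16\delta^2$.

For each question $v$, the remainder $1-\sum_wT_{v,w}/(1+\delta)$ is positive semidefinite and has norm at most $2\delta$. Set $E_{v,w}=T_{v,w}/(1+\delta)$, and add the remainder to one of the answers. This strategy loses with probability at most

$$
16k^2\delta^2+4\delta\le5/16<1/2 .
$$

By (NH), the machine halts.

*The remaining claims.* Stability means that the matrix $\mathcal C+1$ is Hurwitz, which is an open condition. If a stable network exists, enumerating networks with rational weights finds one. The problem therefore also reduces to the halting problem. For each fixed $N$ it is decidable by Tarski's theorem, so a computable bound on $N$ would decide it in general. ∎

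## V. CONCLUSIONS

We have extended the optimization of multivariable coupling from one shared topology to arbitrary pairs of layers. For the Rössler-like circuit, mixed coupling is provably better than either pure coupling when $\sigma\gamma\ge10$. At strong coupling the optimal split is $1-O(1/\sigma)$, and it beats every fixed split by a finite margin.

For general oscillators, the continuous stability landscapes are constrained only by rules (R1)–(R3). Identical layers are not optimal in general: every pair of layers without a common transverse eigenvector beats all of them by an arbitrary margin, for a suitable oscillator. No reduction comparable to the MSF can decide whether a stable two-layer network exists, because that problem is undecidable.

These results have limits. Theorem 1 does not reach the values $\nu=2$ and $3$ of the MSF argument at which Ref. [2] displays its optimum. The oscillators in Theorems 2–4 are designed ones. They can be high-dimensional, they have large internal and coupling gains, and some of their internal couplings may be repulsive. In them each layer acts on a group of variables, as Eq. (1) permits. Whether the same phenomena occur with a single scalar variable per layer, and whether noncommuting layers improve the optimum of the circuit itself, remain open.
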